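# Cut-sufficient directed multiflow topologies with any number of commodities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debgupta, Skutella and Warode recently characterized the directed two-commodity topologies on which the cut condition implies feasibility. We give a characterization for any number of commodities: a topology is cut-sufficient if and only if it contains no *bad chain*, a configuration defined by reachability alone. Consequently, unit demands always certify failure, and the flow-cut gap of a $k$-commodity topology is either $1$ or at least $k/(k-1)$, which is sharp. There are finitely many minimal forbidden relevant minors for each $k$, and infinitely many in total. For at most three commodities there are exactly ten, which we list.

## 1. Introduction

A *topology* $(G,H)$ consists of a supply digraph $G=(V,E)$ and a demand digraph $H$ on $V$. The edges $(s_i,t_i)$, $i=1,\dots,k$, of $H$ are the *commodities*, with *sources* $s_i$ and *sinks* $t_i$. Parallel edges are allowed and loops are discarded. Paths are directed and simple, and may consist of one vertex.

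*Weights* $(u,d)$ are nonnegative capacities and demands. They are *feasible* if all demands can be routed simultaneously and fractionally within the capacities. A set $X\subseteq V$ *separates* commodity $i$ if $s_i\in X$ and $t_i\notin X$. The *cut condition* requires, for every $X$, that the capacity $u(\delta^+(X))$ leaving $X$ be at least the demand separated by $X$. A topology is *cut-sufficient* if the cut condition implies feasibility for all weights.

A *minor* arises by deleting supply edges, demand edges and isolated vertices, and by contracting supply edges. Weights on a minor *extend* to $(G,H)$ by giving deleted edges weight zero and contracted edges capacity equal to the total demand. The minor is *relevant* [PS] if extension always preserves the cut condition.

We use these basic facts from [PS] (see also [DSW, §4.1]). Deletions are relevant, relevance is transitive, and infeasible weights extend to infeasible weights. In particular, relevant minors inherit cut-sufficiency.

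An *obstruction* is a topology that is not cut-sufficient, although all its proper relevant minors are. Thus a topology is cut-sufficient if and only if it has no obstruction as a relevant minor.

### Previous results

Poremba and Shepherd [PS] found two obstructions:

- the *bad triangle*, with supply edges $zx,xy,yz$ and demands $(z,y),(x,z)$;
- the *bad dual triangles*, with supply edges $zx,z'x,xy,yz,yz'$ and demands $(z,z'),(z',z)$.

They proved that excluding these characterizes cut-sufficiency when $H$ is a 2-cycle, a directed path of length two, a directed star or a directed triangle. They conjectured the same for all two-commodity topologies, and they conjectured a unit-demand certificate property. They also showed that recognizing cut-sufficiency is coNP-hard, already for two commodities.

Debgupta, Skutella and Warode [DSW] proved the two-commodity conjecture. They deduced that, for two commodities, unit demands certify failure and the flow-cut gap is $1$ or $2$. To my knowledge, no characterization was known for general demand graphs, even with three edges.

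### New results

**Definition.** A *bad chain of order $m\ge2$* consists of distinct commodities, renumbered $1,\dots,m$, distinct supply edges $e_h=(x_h,y_h)$ for $1\le h<m$, and a spanning subgraph $G_0$ of $G$. Writing $\leadsto$ for reachability in $G_0$, we require:

- **(B1)** $s_i\leadsto x_h$ and $y_h\leadsto t_i$ whenever $i\in\{h,h+1\}$;
- **(B2)** $s_i\not\leadsto t_i$ for $i=1,\dots,m$;
- **(B3)** $s_1\leadsto t_m$.

By (B1) and (B2), no $e_h$ belongs to $G_0$. An edge set *blocks* a commodity if it meets all of that commodity's paths.

**Theorem 1.** For a topology with any number $k$ of commodities, the following are equivalent.

1. It is cut-sufficient.
2. It has no bad chain.
3. The cut condition implies feasibility for all demands in $\{0,1\}$ and capacities in $\{0,1,k\}$.
4. For all weights, the cut condition implies that every edge set has capacity at least the demand it blocks.

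To list the three-commodity obstructions, start with the *diamond*, which has edges $sb,bt,sc,ct$. Choose $e_1=(x_1,y_1)\in\{sb,bt\}$ and $e_2=(x_2,y_2)\in\{sc,ct\}$. Extend the diamond as follows.

| Topology | New vertices | New supply edges | Commodities $1,2,3$ |
|---|---|---|---|
| $O_1(e_1,e_2)$ | $z$ | $y_2z,\ zx_1$ | $(z,y_1),\ (s,t),\ (x_2,z)$ |
| $O_2(e_1,e_2)$ | $z,z'$ | $y_2z,\ zx_1,\ y_1z',\ z'x_2$ | $(z,z'),\ (s,t),\ (z',z)$ |
| $O_3$, with $e_1=bt,\ e_2=sc$ | $s_1,t_3$ | $s_1b,\ ct_3,\ s_1t_3$ | $(s_1,t),\ (s,t),\ (s,t_3)$ |

The four topologies $O_1$ have non-isomorphic demand graphs. There are three topologies $O_2$ up to isomorphism, distinguished by the in-degree of $s$, since $O_2(sb,ct)\cong O_2(bt,sc)$. So the table contains eight topologies.

**Theorem 2.**

- (a) An obstruction with $k$ commodities has at most $24k^2$ supply edges. Hence, for each $k$, finitely many forbidden relevant minors characterize cut-sufficiency.
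- (b) For every $k\ge2$ there is an obstruction with exactly $k$ commodities.
- (c) The obstructions with at most three commodities are exactly the bad triangle, the bad dual triangles, and the eight topologies in the table.

The two-commodity case of (c) is the main theorem of [DSW].

The *flow-cut gap* $\beta(G,H)$ is the least $\beta\ge1$ such that $(\beta u,d)$ is feasible whenever $(u,d)$ satisfies the cut condition.

**Theorem 3.** If a $k$-commodity topology is not cut-sufficient and $m$ is the least order of a bad chain, then
$$\frac{m}{m-1}\le\beta(G,H)\le\frac{k}{m-1}.$$
In particular, for $k\ge2$ the gap is either $1$ or at least $k/(k-1)$. The value $k/(k-1)$ is attained.

**Theorem 4.**

- (a) Given a topology with rational weights, one can find in polynomial time a feasible multiflow, a violated cut, or a bad chain. Here $k$ is part of the input.
- (b) For fixed $k$, cut-sufficiency is decidable in polynomial time when $G$ is acyclic.

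From [DSW] we take the idea of studying the distance layers of an integral dual certificate, together with a short path from one commodity's source to another's sink. The new step is to choose the certificate on an extreme ray. This links the layers of all commodities into one connected graph, and a suitable shortest path in that graph is a bad chain. We do not use the characterizations in [PS] or [DSW].

## 2. Bad chains prevent cut-sufficiency

**Lemma 5.** Given a bad chain of order $m$, give its commodities demand $1$, the edges $e_h$ capacity $1$, and the edges of $G_0$ capacity $k$. Set all other weights to zero. Then the cut condition holds, but an edge set of capacity $m-1$ blocks demand $m$.

*Proof.* By (B2), the set $E\setminus E(G_0)$ blocks all $m$ commodities. Its capacity is $m-1$.

If $X$ separates all $m$ commodities, then $s_1\in X$ and $t_m\notin X$. By (B3), an edge of capacity $k\ge m$ leaves $X$.

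Otherwise $X$ fails to separate some $j\le m$. By (B1), we can route each $i<j$ through $e_i$ and each $i$ with $j<i\le m$ through $e_{i-1}$, using only $G_0$ elsewhere. This routing respects the capacities and includes all demand separated by $X$. So the inequality for $X$ holds. ∎

In Theorem 1, statement 1 clearly implies 3 and 4. By Lemma 5, each of 3 and 4 implies 2. It remains to show that 2 implies 1.

## 3. Finding a bad chain

**Proposition 6.** If $(u,d)$ is infeasible, then it violates the cut condition or the topology has a bad chain.

We first note that distinctness in the definition of a bad chain can be ignored. Suppose a sequence $i_1,e_1,i_2,\dots,e_{m-1},i_m$ satisfies (B1)–(B3), possibly with repetitions. Then $i_1\ne i_m$ by (B2) and (B3). The sequence is a walk in the bipartite graph that joins commodity $i$ to edge $(x,y)$ when $s_i\leadsto x$ and $y\leadsto t_i$. Shortening this walk to a path gives a bad chain.

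*Proof of Proposition 6.* Delete the commodities of demand zero. We may assume that each remaining commodity has a path, since otherwise the set reachable from its source violates the cut condition.

**Step 1: an extreme certificate.** Consider the pointed rational cone
$$K=\{(\ell,q)\ge0:\ q_i\le \ell(P)\text{ for every commodity }i\text{ and every }s_i\text{–}t_i\text{ path }P\},$$
where $\ell$ is indexed by supply edges and $q$ by commodities. By Farkas' lemma, some $(\ell,q)\in K$ satisfies
$$u\cdot\ell<d\cdot q. \tag{1}$$
Choose it on an extreme ray of $K$, scaled to be integral with greatest common divisor $1$. Extremality gives:

> **(X)** A vector that satisfies with equality every constraint tight at $(\ell,q)$ is a scalar multiple of $(\ell,q)$.

Let $I=\{i:q_i>0\}$, which is nonempty by (1). Write $\operatorname{dist}$ for $\ell$-distance, with value $+\infty$ when there is no path.

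For $i\in I$ we have $q_i=\operatorname{dist}(s_i,t_i)$. Otherwise $q_i$ occurs in no tight constraint. Applying (X) to the unit vector of that coordinate then gives $\ell=0$, and hence $q_i=0$.

Subdivide each edge with $\ell_e\ge2$ into $\ell_e$ pieces of length $1$. Every other edge is its own single piece. In the resulting digraph all lengths are $0$ or $1$, and we call the edges of length $1$ *unit edges*. We work in this digraph until Step 6.

**Step 2: the levels form a connected graph.** A *level* is a pair $\lambda=(i,\alpha)$ with $i\in I$ and $\alpha\in\{0,\dots,q_i-1\}$. Define
$$f_\lambda(v)=\operatorname{dist}(s_i,v)-\alpha,\qquad g_\lambda(v)=\operatorname{dist}(v,t_i)-(q_i-\alpha-1).$$
Let $\Gamma$ be the undirected bipartite graph on the levels and the unit edges in which $\lambda$ is adjacent to $(x,y)$ when
$$f_\lambda(x)=g_\lambda(y)=0.$$

We claim that $\Gamma$ is connected. For a component $C$, let $\ell^C_e$ count the unit pieces of $e$ in $C$, and let $q^C_i$ count the levels of $i$ in $C$. The vector $(\ell^C,q^C)$ is integral and nonzero, and lies coordinatewise between $0$ and $(\ell,q)$. In particular it vanishes wherever $(\ell,q)$ does.

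Suppose an $s_i$–$t_i$ path $P$ has $\ell(P)=q_i$. Then it is a shortest path with exactly $q_i$ unit edges, and its $(\alpha+1)$st unit edge is adjacent to $(i,\alpha)$. Hence $\ell^C(P)=q^C_i$.

By (X), $(\ell^C,q^C)=\theta(\ell,q)$ with $0<\theta\le1$. Since the greatest common divisor is $1$, we get $\theta=1$. Thus $C=\Gamma$.

**Step 3: conflicts.** Write $\lambda\to\mu$, and call this a *conflict*, if $f_\lambda(v)+g_\mu(v)\le0$ for some vertex $v$. For $\lambda=(i,\alpha)$ and $\mu=(j,\gamma)$, this is equivalent to
$$\operatorname{dist}(s_i,t_j)\le\alpha+q_j-\gamma-1. \tag{2}$$
In that case $f_\lambda+g_\mu\le0$ along every shortest $s_i$–$t_j$ path. By (2), we never have $\lambda\to\lambda$, and we have $(i,\alpha)\to(i,\gamma)$ whenever $\alpha>\gamma$.

Suppose there is no conflict. Then $q_i=1$ and $\operatorname{dist}(s_i,t_j)\ge1$ for all $i,j\in I$. Let $X\subseteq V$ consist of the vertices at distance zero from some $s_i$ with $i\in I$. This set separates every commodity in $I$, and every edge of $G$ leaving it has positive length. Therefore
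$$u(\delta^+(X))\le u\cdot\ell<d\cdot q=\sum_{i\in I}d_i,$$
so the cut condition is violated.

Otherwise choose a conflict $\lambda\to\mu$ whose two levels are as close as possible in $\Gamma$. Take a shortest path between them,
$$\lambda=\lambda_1,\ e_1,\ \lambda_2,\ \dots,\ e_{m-1},\ \lambda_m=\mu,\qquad e_h=(x_h,y_h).$$
Here $m\ge2$. From now on, an index $j$ refers to the level $\lambda_j$: we write $f_j,g_j$ for its functions and $s_j,t_j$ for its terminals. By the choice of the path,
$$1\to m,\qquad\text{and}\qquad i\to j\ \Longrightarrow\ (i,j)\in\{(1,m),(m,1)\}. \tag{3}$$

**Step 4: common potentials.** We claim that
$$f_j(x_h)\ge0\quad\text{and}\quad g_j(y_h)\ge0\qquad\text{for all }j,h. \tag{4}$$
If $f_j(x_h)\le-1$, then $f_j(y_h)\le0$. Since $g_h(y_h)=g_{h+1}(y_h)=0$, we get both $j\to h$ and $j\to h+1$, contradicting (3). Likewise, $g_j(y_h)\le-1$ gives $g_j(x_h)\le0$, and so both $h\to j$ and $h+1\to j$. This proves (4).

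For every $h$ and $i\in\{h,h+1\}$, choose a shortest $s_i$–$x_h$ path and a shortest $y_h$–$t_i$ path. Let $A$ be the union of the paths of the first kind and $B$ the union of those of the second kind. Let $P$ be a shortest $s_1$–$t_m$ path. Put
$$f=\min_{1\le j\le m} f_j,\qquad g=\min_{1\le j\le m} g_j,$$
$$M(v)=\{j:f_j(v)=f(v)\},\qquad N(v)=\{j:g_j(v)=g(v)\}.$$

If $v$ lies on the chosen $s_i$–$x_h$ path, then (4) gives, for every $j$,
$$f_j(v)\ \ge\ f_j(x_h)-\operatorname{dist}(v,x_h)\ \ge\ -\operatorname{dist}(v,x_h)\ =\ f_i(v).$$
Thus $f(v)=f_i(v)\le0$. It follows that every edge $(v,w)$ of $A$ satisfies $f(w)=f(v)+\ell(v,w)$. For $j\in M(v)$ we then have $f_j(w)\le f_j(v)+\ell(v,w)=f(w)$, so $j\in M(w)$. The argument for $B$ is symmetric. We have shown:

- **(A)** $f\le0$ on $A$; $j\in M(s_j)$ for all $j$; and $M(v)\subseteq M(w)$ for every edge $(v,w)$ of $A$.
- **(B)** $g\le0$ on $B$; $j\in N(t_j)$ for all $j$; and $N(w)\subseteq N(v)$ for every edge $(v,w)$ of $B$.

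**Step 5: no commodity of the chain has a path in $A\cup B\cup P$.** Call $v$ a *junction* if $f(v)+g(v)\le0$. At a junction, $i\to j$ for all $i\in M(v)$ and $j\in N(v)$. By (3), its *type* $(M(v),N(v))$ is therefore either $(\{1\},\{m\})$ or $(\{m\},\{1\})$.

Every vertex of $A\cap B$ is a junction. Every vertex $v$ of $P$ satisfies $f(v)+g_m(v)\le f_1(v)+g_m(v)\le0$. Hence it is a junction, and $i\to m$ for $i\in M(v)$. So all vertices of $P$ have type $(\{1\},\{m\})$.

Suppose $A\cup B\cup P$ contains an $s_j$–$t_j$ path. Split it into segments, each assigned to one of $A,B,P$ that contains it, with consecutive segments assigned differently. Allowing trivial segments, we may assign the first to $A$ and the last to $B$. There is at least one breakpoint. Every breakpoint lies in $A\cap B$ or on $P$, so it is a junction.

Consecutive breakpoints have the same type. For a segment in $A$ this follows from (A), for a segment in $B$ from (B), and for a segment in $P$ from the fact that all its vertices have one type. But (A) gives $j\in M$ at the first breakpoint, and (B) gives $j\in N$ at the last. The common type is therefore $(\{j\},\{j\})$, a contradiction.

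Thus $A\cup B\cup P$ satisfies (B2). It satisfies (B1) and (B3) by construction.

**Step 6: return to $G$.** Let $G_0$ consist of the edges of $G$ all of whose pieces lie in $A\cup B\cup P$. Reachability between original vertices is the same in these two graphs. Replace each $e_h$ by the original edge containing it. A path from a terminal to $x_h$ passes through the tail of that edge, and a path from $y_h$ to a terminal passes through its head. So (B1)–(B3) hold in $G$. Removing repetitions gives a bad chain. ∎

This completes the proof of Theorem 1.

## 4. Gaps, and obstructions of every order

For $k\ge2$, define the topology $C_k$ on distinct vertices $s_i,t_i$ ($1\le i\le k$) and $x_h,y_h$ ($1\le h<k$). Its commodities are the pairs $(s_i,t_i)$. Its supply edges are
$$e_h=(x_h,y_h),\qquad (s_i,x_h),\ (y_h,t_i)\ \text{ for }i\in\{h,h+1\},\qquad (s_1,t_k).$$
Taking $G_0$ to consist of all edges other than the $e_h$ gives a bad chain of order $k$.

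There is no bad chain of smaller order. Indeed, the only edge lying on walks of two different commodities is some $e_h$, shared by $h$ and $h+1$. So a bad chain consists of an interval $i,\dots,j$, in one of its two orders, with edges $e_i,\dots,e_{j-1}$. A path from the source of one end commodity to the sink of the other that avoids these edges must be $(s_1,t_k)$. Thus $i=1$ and $j=k$.

*Proof of Theorem 2(b).* By Theorem 1, $C_k$ is not cut-sufficient, but becomes so when any commodity is deleted. An obstruction that is a relevant minor of $C_k$ therefore retains all $k$ commodities. ∎

*Proof of Theorem 3.* Routing the weights of Lemma 5 within $\beta u$ requires $\beta(m-1)\ge m$.

For the upper bound, let $(u,d)$ satisfy the cut condition. By Theorem 1, any $m-1$ commodities can be routed together within $u$. Averaging over all such subsets routes $\frac{m-1}{k}d$ within $u$.

For $C_k$ the two bounds coincide. ∎

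## 5. The size of an obstruction

To prove that contracting an edge set $C$ is relevant, it suffices to check the extended weights on sets $Y$ that some edge of $C$ enters and no edge of $C$ leaves. Indeed, a leaving edge of $C$ covers the total demand, and a set that no edge of $C$ enters or leaves corresponds to a vertex set of the minor.

In particular, the following contractions are relevant (compare [PS]).

- **(R1)** Contracting a directed cycle. A cycle that enters $Y$ also leaves it.
- **(R2)** Contracting $(v,w)$ when it is the only edge leaving $v$ and $v$ is not a sink. Here $Y\cup\{v\}$ has no more outgoing capacity than $Y$ and separates no less demand.
- **(R3)** Contracting $(v,w)$ when it is the only edge entering $w$ and $w$ is not a source. Use $Y\setminus\{w\}$ in the same way.

Let $(G,H)$ be an obstruction, and fix a bad chain in it, of order $m$. A *witness system* is a choice of $r=4m-3$ paths in $G_0$ establishing (B1) and (B3). We call these the *source paths*, the *sink paths* and the *cross path*. Since deletions are relevant, Theorem 1 gives:

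> **(Min)** Every bad chain uses all commodities. The only edges outside $G_0$ are the $e_h$. Every witness system covers all vertices and all edges of $G_0$.

Moreover, $G_0$ is acyclic. Contracting a cycle of $G_0$ would preserve reachability, and hence the bad chain, and would be relevant by (R1).

*Proof of Theorem 2(a).* Here $m=k$. We use the usual branching count for consistent path systems (see [CE]). Weight the edges of $G_0$ by distinct powers of two, and choose each witness path to have minimum weight. Since $G_0$ is acyclic and minimum-weight paths are unique, two witness paths are disjoint or intersect in a single subpath.

Thus each pair of witness paths merges at most once and splits at most once. With degrees taken in $G_0$,
$$\sum_v\binom{\deg^-(v)}2\le\binom r2,\qquad \sum_v\binom{\deg^+(v)}2\le\binom r2.$$

Call a vertex *special* if it is a terminal, an end of some $e_h$, or has in-degree or out-degree at least two. There are at most $(r+1)+r(r-1)=r^2+1$ special vertices. Any other vertex has in-degree and out-degree one. Contracting its outgoing edge would preserve the bad chain and be relevant by (R2). So every vertex is special.

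Using $n\le1+\binom n2$ for each in-degree $n$, we obtain
$$|E|\le (r^2+1)+\binom r2+(m-1)\le24m^2.\qquad∎$$

## 6. Obstructions with at most three commodities

We prove Theorem 2(c), keeping the obstruction and bad chain of Section 5. Degrees now refer to $G$.

### 6.1 Four vertex classes

If $s_i\leadsto t_j$, then $i\ne j$ and the commodities from $i$ to $j$ form a bad chain. So (Min) gives
$$s_i\leadsto t_j\ \Longrightarrow\ \{i,j\}=\{1,m\}. \tag{5}$$
Every vertex lies on a witness path. By (5) and (B2), $V$ is partitioned into the classes
$$Z=\{v:s_1\leadsto v\leadsto t_m\},\qquad Z'=\{v:s_m\leadsto v\leadsto t_1\},$$
$$S=\{v: v\text{ reaches no sink in }G_0\},\qquad T=\{v:\text{no source reaches }v\text{ in }G_0\}.$$
No edge of $G_0$ leaves $S$, enters $T$, or joins $Z$ and $Z'$. Since both $s_h$ and $s_{h+1}$ reach $x_h$, (5) gives $x_h\in S$. Likewise $y_h\in T$.

Contracting edges within classes preserves (B2). An $s_j$–$t_j$ path in the contracted $G_0$ would have to stay in $Z$ or in $Z'$, and by (5) neither class contains both terminals of a commodity. Hence:

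> **(Con)** No contraction of a nonempty set of edges within classes is relevant.

Together with (R2) and (R3), this gives:

> **(Deg)** A non-sink with an outgoing edge in its own class has out-degree at least two. A non-source with an incoming edge in its own class has in-degree at least two.

### 6.2 The classes $Z$ and $Z'$

By (5), only three witness paths meet $Z$: the $s_1$–$x_1$ path $Q$, the $y_{m-1}$–$t_m$ path $R$, and the cross path $P$. If $s_1=t_m$, then $Z$ is a single vertex, by acyclicity.

Suppose $s_1\ne t_m$. By (Deg), every vertex of $Z\setminus\{t_m\}$ has out-degree at least two, and $t_m$ has in-degree at least two.

If $Q$ and $R$ meet, we may choose $P\subseteq Q\cup R$. The degree bounds then force $s_1\in R$ and $t_m\in Q$. Replacing both $P$ and the $s_1$–$t_m$ part of $R$ by the corresponding part of $Q$ gives a witness system using only one edge out of $s_1$. This contradicts (Min).

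So $Q$ and $R$ are disjoint. Choose $P$ to follow $Q$, then pass to $R$ along a path internally disjoint from both, and then follow $R$. Only one vertex of $Z$ can now have out-degree at least two. Hence $Z=\{s_1,t_m\}$ and $P$ is a single edge. Moreover, $s_1$ has no incoming edge and $t_m$ has no outgoing edge, so this edge lies on no source or sink path.

If $Z'\ne\emptyset$, the same argument applies to $Z'$ with the order of the chain reversed. Either class then supplies a cross path, so by (Min) neither contains an edge. We are left with three types:

1. $Z=\{z\}$ with $z=s_1=t_m$, and $Z'=\emptyset$.
2. $Z=\{z\}$ and $Z'=\{z'\}$, with $z=s_1=t_m$ and $z'=s_m=t_1$.
3. $Z$ consists of the edge $(s_1,t_m)$ and its ends, and $Z'=\emptyset$.

In every type, exactly one edge leaves $Z$, going from $s_1$ to $S$. Exactly one edge enters $Z$, going from $T$ to $t_m$. The analogous statements hold for $Z'$ in type 2.

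### 6.3 The classes $S$ and $T$

Let $a_i=s_i$ if $s_i\in S$. Otherwise let $a_i$ be the head of the edge from $s_i$ to $S$. Every source in $S$, and every head of an edge entering $S$, is some $a_i$. The only edges leaving $S$ are the $e_h$. By (Min), $G[S]$ is the union of any choice of $a_i$–$x_h$ paths in $G_0$, for $i\in\{h,h+1\}$.

**Claim 1.** If $a_i\leadsto x_h$ for all $i$ and $h$, then $|S|=1$.

*Proof.* Contract all edges of the connected graph $G[S]$, and consider a set $Y$ that none of them leaves. If $Y$ contains some $a_i$, it contains every $x_h$, and we replace it by $Y\cup S$. Otherwise we replace it by $Y\setminus S$. Neither replacement increases the outgoing capacity or decreases the separated demand. So the contraction is relevant, and (Con) gives $|S|=1$. ∎

By reversing all directions, the corresponding statement holds for $T$.

**The case $m=2$.** Claim 1 gives $|S|=|T|=1$. In type 3, a set entered by $(s_1,t_2)$ separates neither commodity. Contracting this edge would thus be relevant, contrary to (Con). Type 1 is the bad triangle and type 2 is the bad dual triangles. Both are obstructions: each has a bad chain, and neither is a minor of the other.

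**From now on $m=3$.** By (5), $s:=s_2$ lies in $S$ and $t:=t_2$ lies in $T$.

**Claim 2.** We have $a_1=x_1$ and $a_3=x_2$. The graph $G[S]$ is obtained from $x_1\leftarrow s\to x_2$ by contracting zero, one or two edges.

*Proof.* First, a vertex $v\in S$ with $v\not\leadsto x_2$ equals $x_1$. To see this, choose the two paths to $x_1$ to form an in-tree. If $v\ne x_1$, then $v$ has out-degree one, contradicting (Deg). Symmetrically, a vertex $v\in S$ with $v\not\leadsto x_1$ equals $x_2$.

If $a_1\leadsto x_2$ and $a_3\leadsto x_1$, apply Claim 1.

If neither holds, then $a_1=x_1$ and $a_3=x_2$. So $G[S]$ is an out-tree from $s$ with the two leaves $x_1,x_2$. By (Deg), it is $x_1\leftarrow s\to x_2$.

Up to symmetry, the remaining case is $a_1\leadsto x_2$ and $a_3=x_2\not\leadsto x_1$. Again let the two paths to $x_1$ form an in-tree. Since $a_1\leadsto x_2$, the $a_1$–$x_1$ path meets the $s$–$x_2$ path, say in $w$. We may reroute all three paths through $w$. Thus $G[S]$ is an in-tree from $\{a_1,s\}$ to $w$, followed by an out-tree from $w$ to $\{x_1,x_2\}$. By acyclicity these trees share only $w$.

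By (Deg), the in-tree is trivial, so $a_1=s=w$. A vertex of the out-tree other than $s$ and $x_2=a_3$ would be a non-source of in-degree one, again contradicting (Deg). So $G[S]$ is the single edge from $s=x_1$ to $x_2$. ∎

Symmetrically, $G[T]$ is obtained from $y_1\to t\leftarrow y_2$ by contracting some edges. The edge entering $Z$ starts at $y_2$. In type 2 the edge entering $Z'$ starts at $y_1$, and in the other types $t_1=y_1$.

### 6.4 Assembling the pieces

The graph $G[S\cup T]$ consists of two internally disjoint $s$–$t$ paths, which we call *sides*. Side $h$ contains $e_h$ and has at most three edges.

If side 1 were a single edge, then $s_1\leadsto x_2$ and $y_2\leadsto t_1$. Commodities 1 and 3 would form a bad chain with the edge $e_2$, contradicting (Min). Side 2 is symmetric. So both sides have at least two edges.

Whenever both sides have at least two edges, $e_h$ is the only edge leaving $x_h$ or the only edge entering $y_h$. Given how the terminals are attached, this implies:

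> **(U)** Commodities 1 and 3 have unique paths. Within $G[S\cup T]$ these use only $e_1$ and only $e_2$, respectively. The two paths are edge-disjoint.

Suppose side $h$ has three edges, and contract $(s,x_h)$. Statement (U) also holds in the minor. By the max-flow min-cut theorem, weights satisfying the cut condition there allow each of commodities 1 and 3 to be routed on its unique path. These edge-disjoint paths are also paths of $G$, so the extension allows both commodities to be routed together. A set entered by $(s,x_h)$ does not separate commodity 2, so its cut inequality holds. The contraction is therefore relevant, contrary to (Con).

Thus $G[S\cup T]$ is the diamond. Types 1 and 2 give $O_1$ and $O_2$.

In type 3, suppose $x_1=s$ or $y_2=t$, and contract $(s_1,t_3)$. No $s$–$t$ path uses the contracted vertex, because its only out-neighbour is $x_1$ and its only in-neighbour is $y_2$. So the cut condition on the minor allows commodity 2 to be routed in the extension. A set entered by $(s_1,t_3)$ separates no other commodity. This contraction is again relevant, a contradiction. Hence $e_1=bt$ and $e_2=sc$, which gives $O_3$.

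### 6.5 All eight topologies are obstructions

In each of them, take $G_0=G-e_1-e_2$. Conditions (B1) and (B3) are immediate. The set $\{s,x_1,x_2\}$ contains no sink, and no edge of $G_0$ leaves it. Every edge out of a source outside this set enters the set, except for the edge from $s_1$ to the dead end $t_3$ in $O_3$. This proves (B2). So none of the eight is cut-sufficient.

Next we exclude bad chains of order two. Suppose commodities $i,j$ and an edge $(x,y)$ form one, with $s_i\leadsto t_j$. By (B2), both commodities have paths through $(x,y)$, so (U) excludes $\{i,j\}=\{1,3\}$.

Also by (B2), the cross path is vertex-disjoint from the walk $s_j\leadsto x\to y\leadsto t_i$. However, every $s_1$–$t$ path in $G$ contains $x_1$ and $t$, and every $s$–$t_1$ path contains $s$ and $y_1$. As $x_1=s$ or $y_1=t$, any two such paths meet. This excludes $\{1,2\}$, and the same argument with $e_2$ excludes $\{2,3\}$. By Theorem 1, every pair of commodities is cut-sufficient.

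Consequently, if one of the eight were not an obstruction, it would have another of the eight, with fewer supply edges, as a relevant minor. The topologies $O_1,O_3,O_2$ have $6,7,8$ supply edges, respectively. Every three-commodity minor of an $O_2$ has two opposite demands, which $O_1$ and $O_3$ lack.

The only remaining possibility is to obtain an $O_1$ from $O_3$. This requires contracting a single edge that joins a source to a sink, and the only such edge is $(s_1,t_3)$. That contraction is not relevant. Call the new vertex $z$, and put unit capacities on the path $s,c,z,b,t$, unit demand on $(s,t)$, and zero weights elsewhere. These weights are feasible, but their extension violates the cut condition at $\{s,c,t_3\}$.

This proves Theorem 2(c). ∎

## 7. Algorithms

*Proof of Theorem 4(a).* Solve the multiflow linear program. If it is infeasible, follow Section 3. Minimize $u\cdot\ell-d\cdot q$ over the points of $K$ whose coordinates sum to $1$. Separation is a shortest-path problem, so an optimal vertex can be found in polynomial time [GLS]. Scaling it gives the certificate of Step 1.

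The subdivision and $\Gamma$ may be exponentially large, but we need not construct them. A level is adjacent to at most one piece of each original edge, and a piece is adjacent to at most one level of each commodity. These neighbours are computed from distances in $G$.

Run a graph search in $\Gamma$ until it has found all levels or $k+1$ levels, and test pairs for conflicts using (2). Among $k+1$ levels, two belong to the same commodity and therefore conflict. So if no conflict is found, we have seen all levels, and Step 3 gives a violated cut.

Otherwise take a closest conflicting pair in the connected subgraph explored. A shortest path between them in this subgraph satisfies (3), which is all that Steps 4–6 use. Those steps need only shortest paths in $G$. ∎

*Proof of Theorem 4(b).* Suppose a bad chain exists, and choose $G_0$ edge-minimal. Since $G$ is acyclic, the count in Section 5 applies. Apart from unused vertices, $G_0$ is a subdivision of a digraph with $O(k^2)$ vertices and edges. The vertices of this pattern include the chain's terminals and the ends of the $e_h$.

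Enumerate the commodities of the chain, the edges $e_h$, the pattern, and the images of its vertices in $G$. For fixed $k$ there are polynomially many choices, and (B1)–(B3) can be checked on the pattern. For a fixed pattern with prescribed vertex images, the existence of a subdivision in an acyclic digraph is decidable in polynomial time [FHW]. Theorem 1 completes the proof. ∎
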